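\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ev}{\mathrm{ev}}

\title[A short proof of homotopy lifting]{A short proof of homotopy lifting for asymptotic homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman proved that a homotopy of $\ast$-homomorphisms from a separable C*-algebra into a quotient lifts to a (discrete) asymptotic homomorphism as soon as one of its endpoints does. We give a short proof. It consists in lifting each path separately and substituting a quasicentral element for the time variable. The lift of the initial endpoint can be prescribed.

The same construction gives a completely positive version. We also deduce that every separable C*-algebra has the asymptotic homotopy lifting property of Carri\'on and Schafhauser.
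\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\ast$-homomorphism into a quotient C*-algebra can be homotopic to a liftable one without being liftable itself. Shulman discovered that this cannot happen if the domain is separable and asymptotic homomorphisms are allowed as lifts \cite[Th.~11]{Shulman}. She deduced, among other things, that the MF property is homotopy invariant, and her theorem has since been used in E-theory \cite{Bunke}. The purpose of this paper is to give a short proof of it, in the following form.

\medskip

{\bf Theorem.} {\it (Theorem \ref{main}) Let $B$ be separable and let $\Phi$ be a homotopy from $\psi$ to $\phi$, where $\psi,\phi: B\to D/I$ are $\ast$-homomorphisms. Every lift of $\psi$ to a (discrete) asymptotic homomorphism is the initial point of such a lift of $\Phi$. In particular, if $\psi$ has such a lift, then so does $\phi$.}

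\medskip

The proof comes down to one formula. The given lift of $\psi$ is a genuine $\ast$-homomorphism $\alpha$ into the algebra $E=C_b(\Lambda,D)/C_0(\Lambda,I)$, where $\Lambda$ is the parameter set. For each $b\in B$ we lift the path $\Phi(b)$ to a path $f_b$ in $E$ that starts at $\alpha(b)$, paying no attention to the algebraic operations. A quasicentral approximate unit of $I$ gives an element $e\in E$, and the lifted homotopy is
$$\Theta(b)(s)=f_b\big(s(1-e)\big),\qquad s\in[0,1].$$
The right-hand side does not depend on the choice of $f_b$, and this forces $\Theta$ to be a $\ast$-homomorphism.

The proof in \cite[Sections 3 and 4]{Shulman}, the only one we know of, factors the homotopy through a mapping cylinder. It establishes a presentation of the cylinder involving homogeneous relations, lifts the generators by Davidson's order lifting theorem, and cuts them down by a quasicentral approximate unit. It then passes from the generators to the whole algebra by a lemma from \cite{Cones}, and treats the non-unital case by means of multiplier algebras and the noncommutative Tietze theorem. Of these tools we keep only the approximate unit. Our proof is complete in Sections \ref{prelim} and \ref{proof}, and it handles unital and non-unital algebras, and discrete and continuous parameters, at the same time.

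The remaining sections are supplements. The formula above yields a completely positive version ({\bf Theorem \ref{cp}}). The freedom to prescribe the initial lift yields the following extension.

\medskip

{\bf Theorem.} {\it (Theorem \ref{general}) The theorem above remains true when $\psi$, $\phi$ and $\Phi$ are themselves (discrete) asymptotic homomorphisms.}

\medskip

Blackadar proved homotopy lifting for genuine $\ast$-homomorphisms with semiprojective domain \cite{Blackadar}. Carri\'on and Schafhauser proved it for asymptotic homomorphisms, up to equivalence, when the domain is a sequential inductive limit of semiprojective C*-algebras or the extension is approximately decomposable \cite{CSch}. They noted that they knew of no case where it fails. By {\bf Corollary \ref{AHLP}} there is none. The case of Theorem \ref{general} with $\psi$ a $\ast$-homomorphism and a continuous parameter is, apart from the prescribed initial lift, in \cite[Section 9]{Shulman}.

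The ingredients of our argument are known. The formula for $\Theta$ imitates the usual proof of Borsuk's homotopy extension theorem \cite{Borsuk}, in which time is multiplied by a Urysohn function. Functions of a quasicentral approximate unit are the basis of the Connes--Higson construction \cite{CH}, and Voiculescu used such approximate units to move along a homotopy \cite{Voiculescu}. The closest precedent is Kirchberg's work on $\sigma$-ideals \cite[Section 1]{Kirchberg}. In his terminology, Lemma \ref{central} says that a certain ideal is a $\sigma$-ideal, and the case $\alpha=0$ of Lemma \ref{exact} is essentially his argument for lifting cones; see also \cite[Section 6]{Pisier}. Lifting theorems for contractible domains appear in \cite{MT} and \cite{Cones}, and the algebra $E$ is used in \cite{Cones} and \cite[Section 6]{Shulman}. What we add is that the cone argument, applied to paths in $E$, works with an arbitrary initial point.

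\section{Preliminaries}\label{prelim}

Throughout, $I$ is a closed ideal in an arbitrary C*-algebra $D$, and $q:D\to D/I$ is the quotient map. We write $A^+$ for $A$ with a unit adjoined and $A[0,1]$ for $C([0,1],A)$. Elements of $A[0,1]$ are called {\it paths}. A $\ast$-homomorphism applied pointwise to paths keeps its name.

\medskip

{\bf Asymptotic homomorphisms.}

\medskip

Let $\Lambda$ be $[1,\infty)$ or $\mathbb N$. A family of maps $\psi_\lambda:B\to D$, $\lambda\in\Lambda$, is an {\it asymptotic homomorphism} if each function $\hat\psi(b):\lambda\mapsto\psi_\lambda(b)$ lies in $C_b(\Lambda,D)$ and the {\it defects}
$$\hat\psi(a+cb)-\hat\psi(a)-c\hat\psi(b),\qquad \hat\psi(ab)-\hat\psi(a)\hat\psi(b),\qquad \hat\psi(b^*)-\hat\psi(b)^*$$
lie in $C_0(\Lambda,D)$ for all $a,b\in B$ and $c\in\mathbb C$. It is called {\it discrete} when $\Lambda=\mathbb N$. It is a {\it lift} of a $\ast$-homomorphism $\psi:B\to D/I$ if $q\circ\psi_\lambda=\psi$ for every $\lambda$. Likewise, it is a lift of an asymptotic homomorphism $(\phi_\lambda)$ if $q\circ\psi_\lambda=\phi_\lambda$ for every $\lambda$.

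\medskip

{\bf Three standard facts.}

\medskip

(F1) {\it Given compact sets $K\subset D$, $L\subset I$ and $\epsilon>0$, there is $u\in I$ with $0\le u\le 1$ such that $\|[u,x]\|<\epsilon$ for $x\in K$ and $\|(1-u)y\|<\epsilon$ for $y\in L$.}

For finite sets this is the existence of quasicentral approximate units \cite[Th.~1]{Arveson}. For compact sets, use finite $\epsilon/3$-nets.

\medskip

(F2) {\it Let $A\to A'$ be a surjective $\ast$-homomorphism. Every path in $A'$ lifts to a path in $A$ that starts at any given preimage of its initial point.}

Indeed, for any locally compact Hausdorff space $X$, the $\ast$-homomorphism $C_0(X,A)\to C_0(X,A')$ has dense range and is therefore onto. Take $X=[0,1]$ and adjust the initial point by adding a constant.

\medskip

(F3) {\it Let $S$ be a C*-subalgebra of a C*-algebra $E$, and let $h\in E^+$, $0\le h\le 1$, commute with $S$. There is a $\ast$-homomorphism $S[0,1]\to E$, written $f\mapsto f(h)$, that sends each polynomial $\sum t^kx_k$ to $\sum h^kx_k$.}

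On polynomials this rule respects the algebraic operations. In every irreducible representation of $C^*(S,h,1)$ the central element $h$ is a scalar in $[0,1]$, so $\|\sum h^kx_k\|\le\sup_{t}\|\sum t^kx_k\|$. Polynomials are dense in $S[0,1]$, so the rule extends by continuity.

\section{Quasicentral elements and homotopy lifting}\label{proof}

Put
$$E=C_b(\Lambda,D)/C_0(\Lambda,I),\qquad J=C_b(\Lambda,I)/C_0(\Lambda,I),$$
and let $\kappa:C_b(\Lambda,D)\to E$ and $\pi:E\to E/J$ be the quotient maps.

\begin{lemma}\label{central}
For every separable C*-subalgebra $S\subset E$ there is $e\in J$, $0\le e\le 1$, that commutes with $S$ and satisfies $ey=y$ for all $y\in S\cap J$.
\end{lemma}

\begin{proof}
Let $x_i\in C_b(\Lambda,D)$ and $y_i\in C_b(\Lambda,I)$ represent dense sequences in $S$ and $S\cap J$, respectively. By (F1) there are $u_n\in I$, $0\le u_n\le 1$, with
$$\|[u_n,x_i(\lambda)]\|<\tfrac1n,\qquad \|(1-u_n)y_i(\lambda)\|<\tfrac1n\qquad (i\le n,\ \lambda\le n+1).$$
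For $\lambda\in\Lambda\cap[n,n+1]$ put $u(\lambda)=(n+1-\lambda)u_n+(\lambda-n)u_{n+1}$. For such $\lambda$, both inequalities still hold with $u(\lambda)$ in place of $u_n$. Hence $[u,x_i]$ and $(1-u)y_i$ lie in $C_0(\Lambda,I)$, and we can take $e=\kappa(u)$.
\end{proof}

Next we show that homotopies lift along $\pi$ to genuine $\ast$-homomorphisms.

\begin{lemma}\label{exact}
Let $B$ be separable, and let $\Phi:B\to (E/J)[0,1]$ and $\alpha:B\to E$ be $\ast$-homomorphisms with $\pi\circ\alpha=\ev_0\circ\Phi$. Then there is a $\ast$-homomorphism $\Theta:B\to E[0,1]$ with $\pi\circ\Theta=\Phi$ and $\ev_0\circ\Theta=\alpha$.
\end{lemma}

\begin{proof}
Since $B\times[0,1]$ is separable, there is a separable C*-subalgebra $S\subset E$ such that $S$ contains $\alpha(B)$ and $\pi(S)$ contains every $\Phi(b)(t)$. Take $e$ from Lemma \ref{central} and put $h=1-e$. For $f\in S[0,1]$ and $s\in[0,1]$, (F3) defines $f(sh)\in E$, and
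\begin{itemize}
\item[(a)] $s\mapsto f(sh)$ is a path starting at $f(0)$;
\item[(b)] $\pi(f(sh))=\pi(f(s))$;
\item[(c)] if $f$ takes values in $S\cap J$, then $f(sh)=f(0)$.
\end{itemize}
By linearity and density it is enough to check these for $f(t)=t^kx$, where $f(sh)=s^kh^kx$. Then (a) is clear, (b) holds because $e\in J$, and (c) holds because $hx=0$ for $x\in S\cap J$.

For $b\in B$, use (F2) to choose a path $f_b\in S[0,1]$ with $\pi\circ f_b=\Phi(b)$ and $f_b(0)=\alpha(b)$. Define
$$\Theta(b)(s)=f_b(sh).$$
By (a) and (b), $\Theta(b)$ is a path that starts at $\alpha(b)$ and lifts $\Phi(b)$. Two choices of $f_b$ differ by a path in $S\cap J$ starting at $0$, so by (c) they give the same $\Theta(b)$. Now $f_a+cf_b$, $f_af_b$ and $f_b^*$ are valid choices for $a+cb$, $ab$ and $b^*$. Therefore $\Theta$ is a $\ast$-homomorphism.
\end{proof}

Shulman's theorem follows by choosing representatives.

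\begin{theorem}\label{main}
Let $B$ be a separable C*-algebra and $\Phi:B\to (D/I)[0,1]$ a $\ast$-homomorphism, with endpoints $\psi=\ev_0\circ\Phi$ and $\phi=\ev_1\circ\Phi$. Let $\psi_\lambda:B\to D$, $\lambda\in\Lambda$, be a (discrete) asymptotic homomorphism lifting $\psi$. Then there is a (discrete) asymptotic homomorphism $\Psi_\lambda:B\to D[0,1]$ such that
$$q\circ\Psi_\lambda=\Phi\quad\text{and}\quad \ev_0\circ\Psi_\lambda=\psi_\lambda\qquad\text{for every }\lambda\in\Lambda.$$
In particular, $(\ev_1\circ\Psi_\lambda)$ is a (discrete) asymptotic homomorphism lifting $\phi$.
\end{theorem}

\begin{proof}
The defects of $\hat\psi$ vanish at infinity, and they take values in $I$ because $q\circ\psi_\lambda=\psi$ is a $\ast$-homomorphism. So $\alpha=\kappa\circ\hat\psi:B\to E$ is a $\ast$-homomorphism.

Embed $D/I$ in $E/J=C_b(\Lambda,D)/C_b(\Lambda,I)$ by means of constant functions. A function $x\in C_b(\Lambda,D)$ represents $z\in D/I$ exactly when $q(x(\lambda))=z$ for every $\lambda$. Thus $\pi\circ\alpha=\psi$, and Lemma \ref{exact} gives a $\ast$-homomorphism $\Theta:B\to E[0,1]$ that lifts $\Phi$ and starts at $\alpha$.

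By (F2), lift each $\Theta(b)$ to a path $g_b$ in $C_b(\Lambda,D)$ starting at $\hat\psi(b)$, and put
$$\Psi_\lambda(b)(s)=g_b(s)(\lambda).$$
Then $\ev_0\circ\Psi_\lambda=\psi_\lambda$. Also $q\circ\Psi_\lambda=\Phi$, since $g_b(s)$ represents $\Phi(b)(s)$. The function $(s,\lambda)\mapsto g_b(s)(\lambda)$ is bounded and jointly continuous, so $\lambda\mapsto\Psi_\lambda(b)$ is bounded and continuous. Finally, since $\Theta$ is a $\ast$-homomorphism, each defect, such as $g_{ab}-g_ag_b$, is a path in $C_0(\Lambda,I)$. A path has compact range, so the defect tends to $0$ as $\lambda\to\infty$ uniformly in $s$.
\end{proof}

\begin{remark}\label{correction}
Let $(\psi_\lambda)$ and $(\phi_\lambda)$ be (discrete) asymptotic homomorphisms from $B$ to $D$ and $D/I$. Call the first an {\it asymptotic lift} of the second if $q(\psi_\lambda(b))-\phi_\lambda(b)\to0$ for all $b$. This difference lies in $C_0(\Lambda,D/I)$, so it has a preimage in $C_0(\Lambda,D)$, as noted under (F2). Subtracting the preimage from $\hat\psi(b)$, for each $b$, gives an exact lift. It is {\it equivalent} to $(\psi_\lambda)$, meaning that their difference tends to $0$ pointwise. Consequently Theorem \ref{main} also gives the version for asymptotic lifts.
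\end{remark}

\begin{remark}
Discrete asymptotic homomorphisms may also be indexed by an arbitrary directed set $\Lambda$. In that case replace $\Lambda$ by $\Lambda\times\mathbb N$, put $\psi_{(\lambda,n)}=\psi_\lambda$, and read $C_b$ and $C_0$ as bounded nets and bounded nets tending to $0$. In Lemma \ref{central}, choose $u(\lambda,n)$ by (F1) for $\epsilon=1/n$ and the elements $x_i(\lambda,n)$, $y_i(\lambda,n)$ with $i\le n$. The rest of the proof is unchanged and gives a lift indexed by $\Lambda\times\mathbb N$.
\end{remark}

\section{A cp version of the theorem}

We abbreviate ``completely positive'' to cp. As in \cite[Section 6]{Shulman}, we combine a partition of unity with the following theorem of Arveson: {\it among the contractive cp maps from a separable C*-algebra into a quotient, those with a contractive cp lift form a point-norm closed set.} See \cite[Th.~6]{Arveson} or \cite[Lemma C.2]{BO}; the non-unital case follows by adjoining units.

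For a surjective $\ast$-homomorphism $\rho:A\to A'$, consider the mapping cylinder
$$Z_\rho=\{(x,\eta)\in A\oplus A'[0,1]\;|\;\rho(x)=\eta(0)\}$$
and the $\ast$-homomorphism $p_\rho:A[0,1]\to Z_\rho$, $p_\rho(f)=(f(0),\rho\circ f)$. By (F2), $p_\rho$ is onto.

\begin{theorem}\label{cp}
In Theorem \ref{main}, suppose that the maps $\psi_\lambda$ are cp and that $\Phi$ has a cp lift $F:B\to D[0,1]$. Then the maps $\Psi_\lambda$ can be chosen cp. They can also be chosen contractive if $F$ and all $\psi_\lambda$ are contractive.
\end{theorem}

\begin{proof}
The map $\hat\psi$ is cp, hence bounded. Put $M=\max\{1,\|\hat\psi\|,\|F\|\}$. We keep the notation of Section \ref{proof}, regard $D$ as the constant functions in $C_b(\Lambda,D)$, and take $S$ large enough to contain every $\kappa(F(b)(t))$. It suffices to choose $b\mapsto g_b$ to be cp of norm at most $M$.

Fix $n$ and let $w_0,\dots,w_n$ be the piecewise linear partition of unity on $[0,1]$ with nodes $j/n$ and $w_k(j/n)=\delta_{jk}$. With $u$ as in the proof of Lemma \ref{central}, put $v_k(s)=w_k(s(1-u))^{1/2}$ and
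$$T_n(b)(s)=v_0(s)\,\hat\psi(b)\,v_0(s)+\sum_{k=1}^n v_k(s)\,F(b)(k/n)\,v_k(s).$$
Since $\sum_k v_k(s)^2=1$, the map $T_n:B\to C_b(\Lambda,D)[0,1]$ is cp of norm at most $M$. Also $T_n(b)(0)=\hat\psi(b)$.

For $k\ge1$ we have $w_k(0)=0$, so $w_k(sh)$ annihilates $S\cap J$. In particular it annihilates $\kappa(F(b)(k/n))-f_b(k/n)$. Hence
$$\kappa(T_n(b)(s))=\sum_{k=0}^n w_k(sh)f_b(k/n).$$
This is the result of substituting $sh$ into the piecewise linear interpolant of $f_b$, so it converges to $\Theta(b)(s)$ uniformly in $s$. Thus $p_\kappa\circ T_n$ converges pointwise to $(\hat\psi,\Theta):B\to Z_\kappa$. By Arveson's theorem, applied after dividing by $M$, this limit has a cp lift $b\mapsto g_b$ along $p_\kappa$ of norm at most $M$.
\end{proof}

If $H:B\to A[0,1]$ is a homotopy and a $\ast$-homomorphism $\theta:A\to D/I$ has a cp lift $L$, then $L\circ H$ is a cp lift of $\theta\circ H$. So Theorem \ref{cp} contains \cite[Th.~21]{Shulman}.

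\section{Homotopies of asymptotic homomorphisms}

Following \cite[Section 9]{Shulman}, we factor through a mapping cylinder and reparametrize, but we use the cylinder of $q$. The next lemma is a form of the Connes--Higson composition argument \cite{CH}. We prove it so as to cover discrete parameters and exact lifts. We use the Bartle--Graves theorem \cite{BG}: {\it a bounded linear surjection between Banach spaces has a continuous, possibly nonlinear, right inverse.}

\begin{lemma}\label{composition}
Let $p:W\to Z$ be a surjective $\ast$-homomorphism. Suppose that the inclusion of each separable C*-subalgebra of $Z$ lifts to an asymptotic homomorphism into $W$ indexed by $[1,\infty)$. If $B$ is separable, then every (discrete) asymptotic homomorphism $\alpha_\lambda:B\to Z$ lifts to a (discrete) asymptotic homomorphism into $W$.
\end{lemma}

\begin{proof}
Let $\mathbf b=(b_1,b_2,\dots)$ be a dense sequence in $B$. The elements $\alpha_\lambda(b_i)$ generate a separable C*-subalgebra $Z_0\subset Z$. Let $\gamma_\mu:Z_0\to W$, $\mu\in[1,\infty)$, lift its inclusion. It induces a $\ast$-homomorphism from $Z_0$ to $C_b([1,\infty),W)/C_0([1,\infty),\ker p)$. Choosing representatives by the Bartle--Graves theorem, we may assume that $\hat\gamma:Z_0\to C_b([1,\infty),W)$ is continuous.

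Enumerate as $P_1,P_2,\dots$ the noncommutative $\ast$-polynomials in countably many variables with coefficients in $\mathbb Q+i\mathbb Q$ and no constant term. Since $\ast$-homomorphisms are contractive,
$$\limsup_{\mu}\|P_j(\gamma_\mu(\alpha_\lambda(\mathbf b)))\|\le\|P_j(\alpha_\lambda(\mathbf b))\|$$
for all $j$ and $\lambda$. By continuity of $\hat\gamma$, the norms on the left are equicontinuous functions of $\lambda$. So by compactness there are $m_n\ge1$ such that
$$\|P_j(\gamma_\mu(\alpha_\lambda(\mathbf b)))\|\le\|P_j(\alpha_\lambda(\mathbf b))\|+\tfrac1n\qquad(j\le n,\ \lambda\le n+1,\ \mu\ge m_n).$$
Choose a continuous $r:\Lambda\to[1,\infty)$ with $r\ge m_n$ on $\Lambda\cap[n,n+1]$ for all $n$. The functions $x_i(\lambda)=\gamma_{r(\lambda)}(\alpha_\lambda(b_i))$ are continuous, and $\mathbf x=(x_1,x_2,\dots)$ satisfies
$$\limsup_\lambda\|P_j(\mathbf x(\lambda))\|\le\limsup_\lambda\|P_j(\alpha_\lambda(\mathbf b))\|\le\|P_j(\mathbf b)\|$$
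for every $j$. Hence each $x_i$ is bounded, and $P_j(\mathbf b)\mapsto[P_j(\mathbf x)]$ is well defined and extends to a $\ast$-homomorphism $B\to C_b(\Lambda,W)/C_0(\Lambda,W)$. Choosing representatives gives a (discrete) asymptotic homomorphism $\beta_\lambda:B\to W$.

Since $p(x_i(\lambda))=\alpha_\lambda(b_i)$, the $\ast$-homomorphisms $B\to C_b(\Lambda,Z)/C_0(\Lambda,Z)$ induced by $(p\circ\beta_\lambda)$ and $(\alpha_\lambda)$ agree on every $b_i$, and so are equal. Thus $(\beta_\lambda)$ is an asymptotic lift of $(\alpha_\lambda)$. Remark \ref{correction} makes it an exact one.
\end{proof}

\begin{theorem}\label{general}
Let $B$ be separable, and let $\Phi_\lambda:B\to(D/I)[0,1]$ and $\psi_\lambda:B\to D$ be (discrete) asymptotic homomorphisms with $q\circ\psi_\lambda=\ev_0\circ\Phi_\lambda$ for every $\lambda$. Then there is a (discrete) asymptotic homomorphism $\Psi_\lambda:B\to D[0,1]$ with $q\circ\Psi_\lambda=\Phi_\lambda$ and $\ev_0\circ\Psi_\lambda=\psi_\lambda$ for every $\lambda$.
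\end{theorem}

\begin{proof}
We have to lift $(\psi_\lambda,\Phi_\lambda):B\to Z_q$ along $p_q:D[0,1]\to Z_q$. Let $Z_0\subset Z_q$ be a separable C*-subalgebra. On $Z_0$, the map $(x,\eta)\mapsto\eta$ is a homotopy of $\ast$-homomorphisms, and its initial point lifts to the $\ast$-homomorphism $(x,\eta)\mapsto x$. Theorem \ref{main} gives an asymptotic homomorphism $\gamma_\mu:Z_0\to D[0,1]$, $\mu\in[1,\infty)$, with $p_q(\gamma_\mu(x,\eta))=(x,\eta)$. So Lemma \ref{composition} applies to $p_q$.
\end{proof}

\section{An application: The asymptotic homotopy lifting property}

In the terminology of \cite{CSch}, the pair $(B,q)$ has the {\it asymptotic homotopy lifting property} if the following holds. Whenever $\Phi_\lambda:B\to(D/I)[0,1]$, $\lambda\in[1,\infty)$, is an asymptotic homomorphism and $(\psi_\lambda)$ is an asymptotic lift of $(\ev_0\circ\Phi_\lambda)$, there is an asymptotic lift $(\Psi_\lambda)$ of $(\Phi_\lambda)$ with $(\ev_0\circ\Psi_\lambda)$ equivalent to $(\psi_\lambda)$.

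\begin{corollary}\label{AHLP}
For every separable C*-algebra $B$ and every surjective $\ast$-homomorphism $q$, the pair $(B,q)$ has the asymptotic homotopy lifting property.
\end{corollary}

\begin{proof}
By Remark \ref{correction}, replace $(\psi_\lambda)$ by an equivalent exact lift. Then apply Theorem \ref{general}.
\end{proof}

\end{document}
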